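# Triangular integral bases in softly linear time in small residue characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** The best known bound for computing a local triangular integral basis, due to Poteaux and Weimann, is quadratic in the index valuation when the residue characteristic is small. We remove the quadratic term, both for number fields and for function fields over finite fields, with no assumption on ramification. The same improvement holds for factorisation over the completions. We also give a short proof of Stainsby's MaxMin theorem under weaker hypotheses.

## 1. Introduction

### Setting

Let $A=\mathbb Z$ or $A=\Bbbk[t]$ with $\Bbbk$ finite, and let $\pi\in A$ be prime. Let $\mathcal O$ be the $\pi$-adic completion of $A$ and $K$ its fraction field. The residue field $\mathbb F$ has $Q$ elements and characteristic $p$. We write $v$ for the valuation on $\overline K$ with $v(\pi)=1$, and $v_0(g)$ for the least valuation of a coefficient of $g$.

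The unit of cost is one operation in $\mathbb F$, that is, $\tilde O(\log Q)$ bit operations. Polynomial arithmetic in degree $d$ modulo $\pi^N$ costs $\tilde O(dN)$.

The input is a monic squarefree $F\in\mathcal O[x]$ of degree $n$, available modulo any requested power of $\pi$. Let $F_1,\dots,F_s$ be its irreducible factors over $K$. Put $n_a=\deg F_a$ and let $\theta_a$ be a root of $F_a$. Let $\mathcal O_F$ be the integral closure of $\mathcal O$ in $K[\theta]=K[x]/(F)$.

After scaling by a power of $\pi$, a fractional ideal contains $\mathcal O_F$ and has the form
$$I=\{g: w_I(g)\ge0\},\qquad w_I(g)=\min_a\bigl(v(g(\theta_a))+c_a\bigr),\qquad 0\le c_a\in v(K(\theta_a)^*).$$
It is specified by the numbers $c_a$ attached to the factors. Let $\iota(I)$ be the length of $I/\mathcal O[\theta]$, and put $\iota=\iota(\mathcal O_F)$. Then $2\iota\le\delta:=v(\operatorname{disc}F)$.

A *reduced triangular basis* of $I$ is a family $\pi^{-\lfloor\nu_k\rfloor}g_k(\theta)$, $0\le k<n$, where $g_k\in A[x]$ is monic of degree $k$ and $\nu_k=w_I(g_k)$ is as large as possible.

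### Previous results

Stainsby [St] showed that his MaxMin algorithm yields such a basis from the tree of types computed by the Montes algorithm, provided the factors are ordered compatibly with that tree. For $\mathcal O_F$ he obtained the total cost
$$O(n^{2+\epsilon}\delta^{1+\epsilon}+n^{1+\epsilon}\delta\log Q+n^{1+\epsilon}\delta^{2+\epsilon}).$$

The best bound I know is that of Poteaux and Weimann [PW24]. It rests on their factorisation algorithm [PW22], which improved [BNS]. Put $h=\deg\pi$ or $h=\log p$. They compute a triangular basis deterministically in
$$\bigl(n(\iota+1)h+\iota^2h^2\bigr)^{1+o(1)}$$
operations in $\Bbbk$, respectively word operations. For $A=\Bbbk[t]$ with $p>n$ the quadratic term is absent. They point out that this term is due only to the cost of local factorisation in small residue characteristic, and they leave its removal open. For the special case of roots in $\Bbbk[[t]]$, a softly linear algorithm is known in every characteristic [NRS].

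### New results

**Theorem A.** For every $p$, a Las Vegas algorithm computes a reduced triangular basis of $I$ at expected cost
$$\tilde O\bigl(n\,\iota(I)+n^2\log Q\bigr).$$

**Theorem B.** For every $p$ and $P$, a Las Vegas algorithm computes all $F_a$ modulo $\pi^P$, each with an Okutsu frame, at expected cost
$$\tilde O\bigl(n(\iota+P)+n^2\log Q\bigr).$$

Both algorithms can be made deterministic when $p\le n$ and $Q\le n^{O(1)}$. This covers every prime $p\le n$ of $\mathbb Z$.

The output $(g_k\bmod\pi^{\lfloor\nu_k\rfloor+1})_k$, written densely, has $\Theta(n\,\iota(I)+n^2)$ digits. So Theorem A is softly linear in that size for $Q\le n^{O(1)}$. For a plane curve of degree $n$ over $\mathbb F_2$, where $\iota=O(n^2)$, the bound at $\pi=t$ drops from $n^{4+o(1)}$ to $\tilde O(n^3)$.

**Corollary.** Let $F\in A[x]$ be irreducible and separable, $p\le n$ and $Q\le n^{O(1)}$. A triangular basis of $\mathcal O_F$ can be computed deterministically in $(n(\iota+1))^{1+o(1)}$ bit operations.

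Indeed, run our algorithm and that of [PW24] in parallel. Theirs meets the bound when $\iota\le n$, and ours when $\iota\ge n$.

Our algorithms factor polynomials over finite fields, which [PW24] avoids by dynamic evaluation. This is the source of the factor $\log Q$, and we claim no improvement when the term $n^2\log Q$ exceeds their bound.

### Method

The quadratic term comes from long runs of *refinement steps*, each of which may improve a key polynomial by only one digit. We cross a run of multiplicity $\ell$ in $\tilde O(p^{v_p(\ell)})$ steps in characteristic $p$, using approximate $p$-power roots computed with the Cartier operator. Over $\mathbb Z_p$ we use a Tschirnhaus step instead. Successive runs have distinct multiplicities, and $p^{v_p(\ell)}$ is logarithmic on average.

The surrounding strategy is that of [PW22]: search at low precision for a balanced splitting, then lift it by a Hensel iteration for an augmented valuation.

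## 2. Background

This section recalls the theory of MacLane, Okutsu and Montes [Ok, GMN, A+] in a convenient form.

A *prime* is a monic irreducible polynomial in $K[x]$. For primes $g,h$ and a root $\beta$ of $h$, put
$$u(g,h)=\frac{v(\operatorname{Res}(g,h))}{\deg g\,\deg h}=\frac{v(g(\beta))}{\deg g}.$$

Let $\mu_D$ be the Gauss valuation of a closed disc $D\subset\overline K$. If a prime $g$ has a root in $D$, its roots are equidistributed among the conjugates of $D$. Hence $\Phi(D)=\mu_D(g)/\deg g$ depends only on $D$, and it increases strictly as $D$ shrinks. If $h$ has a root in $D$, then $u(g,h)\ge\Phi(D)$ exactly when $g$ has one too. This gives the ultrametric inequality
$$u(g,g')\ge\min(u(g,h),u(h,g')),$$
with equality when the two terms on the right differ.

Let $\phi\in\mathcal O[x]$ be a prime of degree $m$ with root $\alpha$. Let $L=K(\alpha)$ have residue field $E$, ramification index $e$ and residue degree $f$, so that $m=ef$. We identify polynomials of degree $<m$ with elements of $L$. Put
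$$\gamma=m\max\{u(g,\phi): g\text{ prime},\ \deg g<m\},$$
with $\gamma=-1$ if $m=1$.

Fix a rational $\lambda>\gamma$ and put $\omega=\lambda/m$. For $g=\sum a_i\phi^i\neq0$ with $\deg a_i<m$, define
$$\mu(g)=\mu_{\phi,\lambda}(g)=\min_i\,(v(a_i)+i\lambda).$$
Let $i_0\le i_1$ be the extreme indices attaining the minimum. Let $\varepsilon\ge1$ be least with $\varepsilon\lambda\in v(L^*)$, and fix $c\in L$ of valuation $\varepsilon\lambda$. With $d=(i_1-i_0)/\varepsilon$, the *residual polynomial* is
$$R_g=\sum_{j=0}^d\overline{a_{i_0+j\varepsilon}/(a_{i_1}c^{d-j})}\;y^j\in E[y].$$

Let $B$ be the ball of primes $g$ with $u(g,\phi)\ge\omega$. Its *branches* are the classes of the equivalence relation $u(g,h)>\omega$. For a set $C$ of primes, $\deg_Cg$ denotes the total degree of the prime factors of $g$ in $C$, counted with multiplicity. Write $g\sim h$ if $\mu(g-h)>\mu(g)$.

**Lemma 1.**

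(a) $\mu$ is a valuation, and $\mu(g)=\deg g\cdot\min(u(g,\phi),\omega)$ for every prime $g$. For all $g\ne0$ we have $\deg_Bg=mi_1$.

(b) The branch $C$ containing $\phi$ has $\deg_Cg=mi_0$; for it we put $\phi_C=\phi$. The other branches $C$ correspond to the monic irreducible $\psi\ne y$ in $E[y]$. Such a branch contains the prime
$$\phi_C=\sum_j(b_jc^{\deg\psi-j}\bmod\phi)\,\phi^{j\varepsilon},$$
where $\sum b_jy^j$ is a monic lift of $\psi$. Moreover $\deg_Cg=\deg\phi_C\cdot\operatorname{ord}_\psi R_g$.

(c) If $g\sim h$, then $\deg_Cg=\deg_Ch$ for all branches $C$. The converse holds for monic $g,h$ whose prime factors all lie in $B$.

*Proof.* These are the theorems of the polygon and of the residual polynomial [GMN, §3]. We recall the argument.

Take the disc $D\ni\alpha$ with $\Phi(D)=\omega$. Then $\mu_D$ satisfies the formula in (a). Polynomials of degree $<m$ have no root in $D$, so their reductions on $D$ are constant. The reduction of $\phi$ is not constant. Hence the terms $a_i\phi^i$ cannot cancel, and $\mu=\mu_D$. It also follows that $i_0,i_1$ are additive and $R_g$ is multiplicative. Taking one-sided derivatives of the formula in $\lambda$ gives the assertions on $i_0$ and $i_1$.

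All prime factors of $\phi_C$ lie in $B$. For $\psi\ne y$ it has $i_0=0$ and residual polynomial $\psi$, so it is prime. If $\beta\in D$ and $v(\phi(\beta))=\lambda$, then $v(g(\beta))>\mu(g)$ exactly when $R_g$ vanishes at the residue of $\phi(\beta)^\varepsilon/c$. Let $h$ be a prime with $u(h,\phi)=\omega$. Apply this criterion to $\phi_C$ at a root of $h$, and to $h$ at a root of $\phi_C$. It shows that $h$ lies in the branch of exactly one $\phi_C$, and that $R_h$ is a power of the corresponding $\psi$. This proves (b), and (c) follows from the definition of $R_g$. ∎

If $\omega\ge0$, then $B\subset\mathcal O[x]$, and (a) applied to the prime factors of $g$ gives
$$v_0(g)\le\mu(g)\le v_0(g)+\omega\deg g.\tag{1}$$

An *(Okutsu) frame* of $\phi=\phi_r$ is a list of primes $\phi_0,\dots,\phi_{r-1}\in\mathcal O[x]$ such that, with $m_j=\deg\phi_j$ and $u_j=u(\phi_j,\phi)$:

- $1=m_0<\dots<m_r=m$ and $u_0<\dots<u_r=\infty$;
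- $u(g,\phi)\le u_j$ for all primes $g$ of degree $<m_{j+1}$.

Frames exist, and $m_j\mid m_{j+1}$ [Ok]. We store the $u_j$ with the frame. For $0\le i\le m$ with mixed-radix expansion $i=\sum d_jm_j$, the $i$-th *numerator* is $h_i=\prod\phi_j^{d_j}$. In particular $h_m=\phi$. Okutsu's theorem states that
$$v\Bigl(\sum_{i<m}x_ih_i(\alpha)\Bigr)=\min_i v(x_ih_i(\alpha))\qquad(x_i\in K).\tag{2}$$
It follows by induction from Lemma 1(a), since $v(g(\alpha))=\mu_{\phi_j,m_ju_j}(g)$ for $\deg g<m_{j+1}$.

The ultrametric inequality and Lemma 1(b) give two rules for maintaining frames.

- A polynomial of degree $<m$ has the same valuation at the roots of all members of $B$. So a frame of $\phi$ is a frame of every member of $B$ of degree $m$, and $\gamma,e,f$ are the same for all of them.
- If $\deg\phi_C>m$, a frame of $\phi$ followed by $\phi$ is a frame of every member of $C$ of degree $\deg\phi_C$.

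## 3. MaxMin for arbitrary frames and orderings

Our frames will not come from a common tree of types, so we need a stronger form of Stainsby's theorem.

Order the $F_a$ arbitrarily, and choose any frame $(\phi_{j,a})_j$ of each, with data $m_{j,a},u_{j,a},h_{i,a}$. Put $u_{ab}=u(F_a,F_b)$. To a multi-index $(i_b)$ with $0\le i_b\le n_b$ attach
$$g=\prod_bh_{i_b,b}=\prod_{b,j}\phi_{j,b}^{d_{j,b}},\qquad W_a=c_a+\sum_{b,j}d_{j,b}\,m_{j,b}\min(u_{j,b},u_{ab}),$$
where $0\cdot\infty=0$. By the ultrametric inequality, $W_a\le c_a+v(g(\theta_a))$. Also $W_a=\infty$ exactly when $i_a=n_a$.

**Theorem C.** Start from the zero multi-index, and repeatedly increase $i_a$ by one for the first $a$ minimising $W_a$. The resulting $g_k$, $0\le k<n$, maximise $w_I$ among monic polynomials of degree $k$. At stage $k$ we have $\nu_k=\min_aW_a$, and
$$\sum_{k<n}\nu_k=\sum_a\sum_{i<n_a}\bigl(c_a+v(h_{i,a}(\theta_a))\bigr)+\sum_{a<b}n_an_bu_{ab}.\tag{3}$$
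The same choices are made if each $W_a$ is replaced by any number between $W_a$ and $c_a+v(g(\theta_a))$. The upper value gives Stainsby's rule.

*Proof.* We claim that when $a$ is chosen, every $\phi_{j,b}$ with $b\ne a$ and $d_{j,b}>0$ satisfies $u_{j,b}>u_{ab}$.

This is clear if $\phi_{j,b}=F_b$. Otherwise fix $b,j$ and put $S=\{a:u_{ab}\ge u_{j,b}\}$, which contains $b$. Consider a maximal period during which $m_{j+1,b}\nmid i_b$. It is opened by a choice of $b$. That step changes only digits $d_{j',b}$ with $j'\le j$, as does every later step of $b$ that does not close the period. Such steps change all $W_a$, $a\in S$, by the same amount. So does a step of any $b'\notin S$, because $u_{ab'}=u_{bb'}$ for $a\in S$. Thus $b$ remains preferred to the other members of $S$ throughout the period, and none of them is chosen. Since $d_{j,b}>0$ only during such periods, the claim follows.

By the claim and the ultrametric inequality, the chosen $a$ satisfies
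$$W_a=c_a+v(h_{i_a,a}(\theta_a))+\sum_{b\ne a}i_bu_{ab}=c_a+v(g(\theta_a))=w_I(g).$$
This proves the last assertion of the theorem. Now sum over the $n$ steps. Each pair consisting of a step of $a$ and a step of $b\ne a$ contributes $u_{ab}$ once. So $\sum w_I(g_k)$ equals the right side of (3).

Let $g'_k\in K[x]$ be any monic polynomials of degrees $k=0,\dots,n-1$. Write them in the basis $(h_{i,a}(\theta_a))$ of $\prod_aK(\theta_a)$. The determinant is that of the Chinese remainder map, namely $\pm\prod_{a<b}\operatorname{Res}(F_a,F_b)$. By (2), the $(i,a)$-coordinate of $g'_k$ has valuation at least $w_I(g'_k)-c_a-v(h_{i,a}(\theta_a))$. Expanding the determinant shows that $\sum w_I(g'_k)$ is at most the right side of (3). Hence no single $g_k$ can be improved. ∎

By induction on the degree, maximality gives $w_I(\sum x_kg_k)=\min(v(x_k)+\nu_k)$ for $x_k\in K$. So we do obtain a basis of $I$, and $\iota(I)=\sum\lfloor\nu_k\rfloor$.

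For $I=\mathcal O_F$, write $w_F=w_I$ and $\Delta(F)=\sum\nu_k$. Then $\iota\le\Delta(F)<\iota+n$, and (3) gives
$$\Delta(GH)=\Delta(G)+\Delta(H)+v(\operatorname{Res}(G,H)).\tag{4}$$
The $g_k$ form an $\mathcal O$-basis of the polynomials of degree $<n$ over $\mathcal O$. Hence $v_0(g)\le w_F(g)\le v_0(g)+\Delta(F)$ for $\deg g<n$.

**Lemma 2.** Let $\tilde F\equiv F\pmod{\pi^M}$ be monic of degree $n$, with $M>2\Delta(F)$. Then $\tilde F$ is squarefree and $w_{\tilde F}=w_F$ in degree $<n$. In particular $\Delta(\tilde F)=\Delta(F)$. If $F$ is prime, then $\tilde F$ is prime and has the same frames.

*Proof.* For nonzero $g,h$ of degree $<n$,
$$v_0\bigl((gh\bmod F)-(gh\bmod\tilde F)\bigr)\ge v_0(g)+v_0(h)+M>w_F(g)+w_F(h).$$
Hence $w_F(g^2\bmod\tilde F)=2w_F(g)$, so $K[x]/(\tilde F)$ is reduced. The norms $w_F$ and $w_{\tilde F}$ on this finite-dimensional space differ by a bounded amount. Both double under squaring, so they are equal. If $F$ is prime, then $w_F(gh\bmod\tilde F)=w_F(g)+w_F(h)$, so there are no zero divisors. ∎

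## 4. Computing in $L$

Keep the notation of §2, with $0\le\lambda<N$ for an integer $N$. Assume that $\phi$ is separable, and that $\phi$ and its frame lie in $A[x]$ with coefficients of $O(N)$ digits. "To precision $N'$" means up to an error of valuation at least $N'$.

Put $\kappa=\lceil\lambda\rceil$. By (1), $\pi^\kappa\mathcal O_L\subset\mathcal O[\alpha]$. So elements of valuation $\ge-O(N)$, to precision $O(N)$, are represented by polynomials with $O(N)$ digits per coefficient.

**Lemma 3.** At expected cost $\tilde O(fmN)$ one finds a presentation $E=\mathbb F[Z]/(\chi)$. Then, for valuations and precisions of size $O(N)$, each of the following costs $\tilde O(fmN)$: a product, a valuation, an element of prescribed valuation, a residue, a lift from $E$, an inverse.

*Proof.* Products cost $\tilde O(mN)$. So does conversion to or from the basis $(h_i)$, by $r\le\log_2m$ rounds of radix conversion. By (2), this gives valuations, and every value in $v(L^*)$ is that of some $\pi^bh_i$. The $\pi^bh_i$ of value $0$ reduce to an $\mathbb F$-basis of $E$. In this basis, residues, lifts and products in $E$ cost $\tilde O(mN)$.

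We change basis as in [Sh]. Let $\tau:E\to\mathbb F$ be the coordinate on $1$. A random $\xi\in E$ generates $E$ with probability at least $1/2$. Berlekamp–Massey applied to $(\tau(\xi^i))_{i<2f}$ gives its minimal polynomial $\chi$, so this can be checked. For $a\in E$ write $\sum_i\tau(a\xi^i)Z^{-i-1}=T_a/\chi$. The first $f$ terms determine $T_a$, and $a=T_a(\xi)/T_1(\xi)$. The reverse conversion is Horner's rule. Each conversion takes $O(f)$ products.

To invert, scale to a unit by some $\pi^bh_i$, invert the residue, and apply $O(\log(2eN))$ Newton steps. ∎

**Lemma 4 (approximate $q$-th roots).** Let $A=\Bbbk[t]$, and let $q$ be a power of $p$ with $q\lambda<N$. There is an additive map $\Theta:L\to L$ with
$$\Theta(z^q)=z,\qquad v(\Theta(b))\ge v(b)/q.$$
For $b\in\mathcal O_L$ known to precision $N$, one computes $\Theta(b)$ to precision $N/q$ at cost $\tilde O(fmN+qm(N+q))$. This uses a precomputation of cost $O(\log Q)$ that depends only on $\Bbbk$ and $q$.

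*Proof.* Take a uniformiser $\varpi$ of $L$, represented in $\pi^{-\kappa}A[x]$. Then $L=E((\varpi))$, and
$$\Theta\Bigl(\sum b_i\varpi^i\Bigr)=\sum b_{qi}^{1/q}\varpi^i$$
has the stated properties. We compute it without expanding in $\varpi$.

Let $\mathcal C$ be the $(\log_pq)$-th iterate of the Cartier operator [Ca]. For every $y\in L$ with $dy\ne0$, it satisfies $\mathcal C(\sum_{i<q}b_i^qy^i\,dy)=b_{q-1}\,dy$. Taking $y=\varpi$ gives $\mathcal C(b\,d\varpi/\varpi)=\Theta(b)\,d\varpi/\varpi$.

For $g=\sum_{0\le i,j<q}g_{ij}^q\,t^ix^j$, put $U(g)=g_{q-1,q-1}$. This defines $U$ on $K'(x)$ for every finite separable $K'/K$. It preserves $K[x]$ and $A[x]$, and $U(a^qg)=aU(g)$. With subscripts denoting partial derivatives, the Stöhr–Voloch formula [SV] reads
$$\mathcal C\Bigl(g(\alpha)\frac{dt}{\phi_x(\alpha)}\Bigr)=U(g\phi^{q-1})(\alpha)\,\frac{dt}{\phi_x(\alpha)}\qquad(g\in K[x]).$$
To check it here, note that both sides depend only on $g(\alpha)$, are additive, and turn a factor $a^q$ into $a$. Since $L=\bigoplus_{i<q}L^qt^i$, we may take $g=t^i\phi_x$. Summing over the roots $\beta$ of $\phi$,
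$$U(t^i\phi_x\phi^{q-1})=\phi\sum_\beta\frac{U(t^i(x-\beta)^{q-1})}{x-\beta}.$$
This is $\phi_x$ if $i=q-1$ and $0$ otherwise, as required.

Put $J=(\varpi_t\phi_x-\varpi_x\phi_t)/\varpi\in L$. Then $d\varpi/\varpi=J\,dt/\phi_x(\alpha)$, so
$$\Theta(b)=U(g\phi^{q-1})(\alpha)/J\qquad\text{whenever }g(\alpha)=bJ.$$
The different of $L/K$ is generated by $dt/d\varpi$. The ideal $\phi_x(\alpha)\mathcal O_L$ is the different times the conductor of $\mathcal O[\alpha]$ [Se, III, §§6–7]. Thus $\varpi J$ generates the conductor, and $-1\le v(J)\le\kappa$.

Choose $g\in\pi^{-\kappa-1}A[x]$ of degree $<m$ representing $bJ$ to precision $N+\kappa$. This determines $\Theta(b)$ to precision $N/q$. We need $U(g\phi^{q-1})$ modulo $\pi^{\lceil N/q\rceil+\kappa}$. Since $U(\pi^{qj}\,\cdot)=\pi^jU(\cdot)$, it suffices to compute
$$\pi^{q(\kappa+1)}g\,\phi^{q-1}\bmod\pi^{q(\lceil N/q\rceil+2\kappa+1)}.$$
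The degree is $<qm$ and the exponent is $O(N+q)$, so this costs $\tilde O(qm(N+q))$.

Finally, $U$ selects $O(m(N/q+1)\deg\pi)$ coefficients in $\Bbbk$ and takes their $q$-th roots. Write $\Bbbk=\mathbb F_p(\zeta)$ and precompute $\zeta^{1/q}$. Sorting the powers of $\zeta$ modulo $q$ writes an element as $\sum_{j<q}\zeta^jb_j^q$. Its root then takes $O(q)$ operations in $\Bbbk$. ∎

## 5. Finding a balanced set of branches

Let $n\ge2$, let $M\ge\Delta(F)$ be a positive integer, and put $N=\lfloor16M/n\rfloor+1$.

Call a set $C$ of primes *heavy* if $\deg_CF>n/2$. The *median* $\lambda(\phi)$ is the largest $\lambda$ such that $v(\phi(\beta))\ge\lambda$ for more than $n/2$ roots $\beta$ of $F$, counted with multiplicity.

The search maintains a separable prime $\phi\in A[x]$ with a frame, of degree $m\le n/2$, such that $\lambda=\lambda(\phi)>\gamma$. It starts at $\phi=x$. We use the notation of §2 for this $\lambda$ and for $F=\sum a_i\phi^i$, and we put $\ell=i_1$. Thus $B$ is heavy, $\deg_BF=\ell m$, $\ell\ge2$, and the branch of $\phi$ is not heavy.

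**Precision.** Let $G$ be the product of the factors of $F$ in $B$. Let $\lambda^+\ge\lambda$ be the maximum of $w_G$ on monic polynomials of degree $m$, attained at $\phi^+\in\mathcal O[x]$. Using (4) and the polynomials $x^j(\phi^+)^i$ with $j<m$, $i<\ell$, we get
$$M\ge\Delta(G)\ge m\lambda^+\frac{\ell(\ell-1)}2\ge\frac{n^2\lambda^+}{16m}.$$
Hence
$$\mu(F)\le n\omega\le n\lambda^+/m<N.\tag{5}$$
In particular $F\bmod\pi^N$ determines $i_0$, $\ell$ and $R_F$. It also determines $\lambda$, which is characterised on the Newton polygon by $mi_0\le n/2<mi_1$.

**One step of the search.**

1. Compute $\lambda$, $i_0$, $\ell$, and factor $R_F$.
2. If no branch is heavy, stop with a set $\mathcal S$ of branches such that $n/4\le\sum_{C\in\mathcal S}\deg_CF\le n/2$. (Take one branch of degree $\ge n/4$ if there is one. Otherwise add branches until $n/4$ is reached.)
3. Otherwise let $C$ be the heavy branch. If $\deg\phi_C>n/2$, stop with $\mathcal S=\{C\}$.
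4. If $\deg\phi_C=m$ and $\lambda>0$, put $q=p^{v_p(\ell)}$ and compute, to precision $N/q$,
$$z'=-\frac{a_{\ell-1}}{\ell a_\ell}\quad(A=\mathbb Z),\qquad z'=\Theta\Bigl(\frac{(-1)^qa_{\ell-q}}{(\ell/q)\,a_\ell}\Bigr)\quad(A=\Bbbk[t]).$$
If $v(z')\ge\lambda$ and $\lambda(\phi-z')>\lambda$, replace $\phi$ by $\phi-z'$ and end the step.
5. Otherwise replace $\phi$ by $\phi_C$.

Each candidate for the new $\phi$ is reduced modulo $\pi^N$, and $\pi^Nx$ is added if its derivative vanishes. By (5), this does not change its class for $\sim$.

If $v(z')\ge\lambda$, then $\mu(\phi-z')=\lambda$, so $\phi-z'$ is a prime in $B$ by Lemma 1(a). The rules of §2 therefore maintain the frame and the condition $\lambda>\gamma$. The new ball is heavy and has a larger $\omega$, so it meets $C$ and is contained in $C$. The degrees $m$ form a divisibility chain, so they take $O(\log n)$ values.

Write $F=GH$. Let $\lambda^-<\lambda$ be the maximum of $\gamma$ and the numbers $m\,u(g,\phi)$ for primes $g\mid H$. Put
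$$\rho=\min(\lambda-\lambda^-,\ \lambda^+-\lambda),\qquad\sigma=\begin{cases}\rho-v(\ell),&A=\mathbb Z,\\ \rho/q,&A=\Bbbk[t].\end{cases}$$
These numbers are used only in the analysis.

**Lemma 5.** If $z'$ is computed and $\sigma>0$, then $v(z')=\lambda$ and $\lambda(\phi-z')\ge\lambda+\sigma$.

*Proof.* We have $\lambda^+>\lambda>\gamma$, so $\phi^+$ is a prime in $B$. Some prime $g\mid G$ has $u(g,\phi)=\omega<u(g,\phi^+)$, and hence $u(\phi,\phi^+)=\omega$. Thus $\phi^+=\phi-z$ with $\deg z<m$ and $v(z)=\lambda$. By Lemma 1(a), $\mu=\mu_{\phi^+,\lambda}$.

We have $\mu_{\phi^+,\lambda^+}(G)=\ell\lambda^+$. So the coefficient of $(\phi^+)^i$ in $G$ has valuation at least $(\ell-i)\lambda^+$. Therefore
$$\mu\bigl(G-(\phi-z)^\ell\bigr)\ge\ell\lambda+(\lambda^+-\lambda).\tag{6}$$

Next let $h$ be any polynomial whose prime factors $g$ all satisfy $m\,u(g,\phi)\le\lambda^-$. Then $\mu_{\phi,\lambda'}(h)=v(h(\alpha))$ for all $\lambda'>\lambda^-$. So the coefficient of $\phi^i$ in $h$ has valuation at least $\mu(h)-i\lambda^-$. Therefore
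$$\mu\bigl(h-(h\bmod\phi)\bigr)\ge\mu(h)+(\lambda-\lambda^-).\tag{7}$$

Put $\eta=H\bmod\phi$. Combine (6) with (7) for $h=H$ and for $h=\eta z^j$. This gives
$$\mu\Bigl(F-\sum_j\binom\ell j\bigl(\eta(-z)^j\bmod\phi\bigr)\phi^{\ell-j}\Bigr)\ge v(\eta)+\ell\lambda+\rho.$$
Compare coefficients. The case $j=0$ gives $v(a_\ell/\eta-1)\ge\rho>0$. Hence, in $L$,
$$v\Bigl(\frac{a_{\ell-j}}{a_\ell}-\binom\ell j(-z)^j\Bigr)\ge j\lambda+\rho.$$

For $A=\mathbb Z$ take $j=1$. For $A=\Bbbk[t]$ take $j=q$, and use $\binom\ell q\equiv\ell/q\not\equiv0\pmod p$ and Lemma 4. In both cases $v(z'-z)\ge\lambda+\sigma$. The truncations are harmless because $\lambda+\sigma\le\lambda^+<N/\ell\le N/q$.

Finally, $\phi-z'=\phi^++(z-z')$ has valuation at least $\lambda+\sigma$ at every root of $G$. ∎

**Lemma 6.** The number of steps with a given degree $m$ is $\tilde O(n/m)$ if $A=\Bbbk[t]$, and $\tilde O(n/f)$ if $A=\mathbb Z$. The hidden factors are polynomial in $\log(nN)$.

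*Proof.* A *run* is a maximal sequence of steps with the same $m$ and $\ell$. The balls are nested, so there is at most one run for each $\ell\le n/m$. During a run, $G$ and $\lambda^+$ are constant. So is $\lambda^-$, by the ultrametric inequality.

Discard the last step of the run, and the step with $\lambda=0$ if there is one. In each remaining step $\deg\phi_C=m$, so $\varepsilon=1$ and $\lambda\in\frac1e\mathbb Z$. The step increases $\lambda$ strictly, and by at least $\sigma$ by Lemma 5. For any $X>0$, the steps with $X\le\rho<2X$ have $\lambda$ in two intervals of length $X$. The same holds for the steps with $\rho<X$. We always have $\rho<N$.

Let $A=\Bbbk[t]$. There are $O(1)$ steps with $\rho<1/e$, and $O(q)$ steps in each range $X\le\rho<2X$. So the run has $O(p^{v_p(\ell)}\log(2eN))$ steps.

Let $A=\mathbb Z$. There are $O(e\,v_p(\ell)+1)$ steps with $\rho<\max(2v_p(\ell),1/e)$. The others have $\sigma\ge\rho/2$, so there are $O(\log(2eN))$ of them.

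Now sum over $\ell\le Y=n/m$, using $en/m=n/f$ and
$$\sum_{\ell\le Y}p^{v_p(\ell)}\le\sum_{p^j\le Y}p^j\cdot\frac Y{p^j}\le Y(1+\log_pY),\qquad\sum_{\ell\le Y}v_p(\ell)\le Y.\qquad∎$$

**Proposition 7.** The search has expected cost $\tilde O(n^2N+n^2\log Q)=\tilde O(nM+n^2\log Q)$.

*Proof.* Fix $m$. Apart from $\Theta$ and the factorisation of $R_F$, a step uses $O(1)$ radix conversions and $O(n/m)$ operations from Lemma 3. This costs $\tilde O(fnN)$ per step, and $\tilde O(n^2N)$ in total by Lemma 6.

When $\Theta$ is used, its argument has valuation at least $q\lambda$, and $1/e\le\lambda<N/\ell$. Hence $q\le\ell\le eN$, and Lemma 4 costs $\tilde O(mnN)$. It is used $\tilde O(n/m)$ times.

To factor $R_F$, first compute its squarefree decomposition. This takes $\tilde O((n/m)f\log Q)$ operations in $E$ [GG, Ch. 14], so it costs $\tilde O(nf\log Q)$ per step and $\tilde O(n^2\log Q)$ in total.

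Let $d'$ be the degree of the radical of $R_F$. If $d'\ge2$, Cantor–Zassenhaus finishes at expected cost $\tilde O((d'f)^2\log Q)$. If the next step has the same $m$, the heavy branch belongs to a linear factor and all other branches are discarded, so $\ell$ drops by at least $d'-1$. Hence
$$\sum_{\text{steps with }d'\ge2}d'f=O(n),\tag{8}$$
which gives the bound. ∎

## 6. Lifting the splitting

**Proposition 8.** At a further cost $\tilde O(nM+n^2)$ one finds monic $G,H\in A[x]$ with $F\equiv GH\pmod{\pi^M}$ such that one of the following holds:

- $n/4\le\deg G\le n/2$;
- $\deg G>n/2$, and $G$ is prime with a known frame.

*Proof.* Let $\mu$ be the valuation at which the search stopped. Its values lie in $\frac1{e\varepsilon}\mathbb Z$, and $e\varepsilon\le n$ because $i_1>i_0$. Put
$$G_0=\prod_{C\in\mathcal S}\phi_C^{\deg_CF/\deg\phi_C}\bmod\pi^N,\qquad d=\deg G_0.$$

*Division.* Let $G\sim G_0$ be monic of degree $d$, and let $g=TG+Y$ with $\deg Y<d$. Then $\mu(TG)\ge\mu(g)$ and $\mu(Y)\ge\mu(g)$. Otherwise $Y\sim-TG$, and Lemma 1(c) gives $\deg Y\ge\sum_{C\in\mathcal S}\deg_CG=d$.

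*Invariant.* We maintain such a $G$, the division $F=HG+Y$, a polynomial $V$ of degree $<d$, and $\tau>0$, with
$$\mu(Y)\ge\mu(F)+\tau,\qquad\mu(V)\ge-\mu(H),\qquad\mu((VH-1)\bmod G)\ge\tau.$$

*Start.* Take $G=G_0$ and $\tau=1/n$. By Lemma 1(c), $G_0$ is equivalent to the true factor of $F$ supported on $\mathcal S$. The division property then gives the first inequality. It follows that $F\sim HG_0$, so $\deg_CH=0$ for $C\in\mathcal S$.

By (5), $H_0=H\bmod\pi^N$ is equivalent to $H$, hence coprime to $G_0$. Compute $VH_0=TG_0+1$ exactly over $\operatorname{Frac}A$ by fast subresultants [Re; GG, Ch. 11]. The coefficients have $\tilde O(nN)$ digits, and the cost is $\tilde O(n^2N)$. If $\mu(VH_0)<0$, then $VH_0\sim TG_0$, which forces $\deg V\ge d$ by Lemma 1(c). This proves the second inequality. The third follows from $\mu(V(H-H_0))>0$.

*Iteration.* Put $S=VY\bmod G$ and $G'=G+S$. Then $\mu(S)\ge\mu(G)+\tau$. Write $Y-HS=TG+Y_1$ with $\deg Y_1<d$. Since $Y-HS\equiv Y(1-VH)\pmod G$, we have $\mu(Y_1)\ge\mu(F)+2\tau$. Also $\mu(T)\ge\mu(H)+\tau$. The identity
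$$F=(H+T)G'+(Y_1-TS)$$
shows that the division $F=H'G'+Y'$ satisfies $\mu(Y')\ge\mu(F)+2\tau$ and $\mu(H'-H)\ge\mu(H)+\tau$.

Consequently $\mu((VH'-1)\bmod G')\ge\tau$. Put $V'=V(2-VH')\bmod G'$. Then $V'H'-1\equiv-(VH'-1)^2\pmod{G'}$, so the invariant holds with $2\tau$.

*Cost.* By (1) and (5), all denominators are $\pi^{O(N)}$. Truncating $G$ and $V$ modulo $\pi^{M+2N}$ preserves the invariant for $\tau\le M+N$. After $O(\log(nM))$ iterations, each of cost $\tilde O(nM)$, we reach $\tau=M+N$. Then $v_0(Y)\ge M$ by (1).

If the search stopped in item 3, then $\deg_CF$ is a multiple of $\deg\phi_C>n/2$, so the two are equal. Thus $G$ is a prime in $C$ of that degree, and §2 gives its frame. ∎

## 7. Proofs of the main theorems

### Theorem B

We try $M=2P,4P,8P,\dots$. For each $M$, apply Propositions 7 and 8 recursively to the pieces, reduced modulo $\pi^M$, that are neither linear nor known to be prime.

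The hypothesis $\Delta\le M$ may fail for a trial value. We abandon the trial if a search meets $n\omega\ge N$ or exceeds the step bound of Lemma 6. The first event is visible modulo $\pi^N$: if one of two congruent polynomials has a median with $n\omega<N$, they are equivalent for that $\mu$ and have the same median. Squarefreeness and $\Delta\le M$ were needed only to exclude these two events. So a trial that is not abandoned gives
$$F\equiv\tilde F=\prod_a\tilde F_a\pmod{\pi^M},$$
with each $\tilde F_a$ prime and equipped with a frame.

Degrees shrink by a factor of at least $4/3$ at each level of the recursion. A trial therefore has expected cost $\tilde O(nM+n^2\log Q)$.

Next compute the $u_{ab}$ of the $\tilde F_a$, and $\Delta(\tilde F)$ from (3). Abandon the trial as soon as this sum is known to be at least $M/3$. For $n_b\le n_a$, we obtain $n_bu_{ab}$ from (2) by expanding $\tilde F_b\bmod\tilde F_a$ in the numerators of $\tilde F_a$, at doubling precision. With the truncations modulo the $\pi^{2^j}$ precomputed, this costs $\tilde O(n_an_bu_{ab}+n_a)$. The total is $\tilde O(nM+n^2)$.

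Suppose the trial succeeds, so that $\Delta=\Delta(\tilde F)<M/3$. By (4), $v(\operatorname{Res}(\tilde F_a,\tilde F/\tilde F_a))\le\Delta$. Hensel's lemma in its resultant form gives a monic factor $F_a$ of $F$ with
$$v_0(F_a-\tilde F_a)\ge M-\Delta>\max(2\Delta,P).$$
By Lemma 2, $F_a$ is prime with the same frame as $\tilde F_a$. The pairwise resultants keep their valuations, so the $F_a$ are distinct and have the computed $u_{ab}$. Comparing degrees gives $F=\prod F_a$.

Conversely, let $M>3\Delta(F)$. By Lemma 2, the product of the current pieces is always squarefree with the same $\Delta$ as $F$. By (4), each piece has $\Delta\le M$. So the trial succeeds. The last $M$ is thus $O(\iota+n+P)$, and the bound follows. ∎

### Theorem A

The algorithm above provides the frames and the $u_{ab}$. Run the greedy rule of Theorem C. To keep denominators small, round each term $m_{j,b}\min(u_{j,b},u_{ab})$ of $W_a$ up to $\frac1{n_a}\mathbb Z$. This is allowed by the last assertion of Theorem C, because $v(\phi_{j,b}(\theta_a))\in\frac1{n_a}\mathbb Z\cup\{\infty\}$. Each of the $n$ steps changes $O(\log n)$ digits $d_{j,b}$ and updates $s\le n$ numbers of logarithmic size. At cost $\tilde O(n^2)$ we obtain all $\nu_k$, hence $\iota(I)$, and each $g_k$ as a formal product.

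Apply Theorem B again with $P=\iota(I)+1$. The factors of the two runs are matched modulo $\pi^{\lfloor\Delta\rfloor+1}$, where they are distinct by (4).

Expand each $g_k$ by a product tree modulo $\pi^{\lfloor\nu_k\rfloor+1}$, again using precomputed truncations. Since $w_I\ge v_0$, this does not change $w_I(g_k)$. The cost is
$$\sum_k\tilde O\bigl(n(\nu_k+1)\bigr)=\tilde O(n\,\iota(I)+n^2).\qquad∎$$

### The deterministic variant

Let $p\le n$ and $\log Q=O(\log n)$. Randomness was used in two places.

*Factoring.* By [GS, §9], a polynomial of degree $d'$ over $\mathbb F_{p^k}$ can be factored deterministically with $\tilde O(d'^2+d'^{3/2}k+d'^{3/2}(kp)^{1/2})$ operations in that field. Over $E$ this costs $\tilde O((d'f)^2+(d'f)^{3/2}n^{1/2})$. By (8), the total is $\tilde O(n^2)$.

*The generator $\xi$ in Lemma 3.* For $j<r$, take a monomial $\pi^bh_i\phi_j^{\varepsilon_j}$ of value $0$, with $i<m_j$ and $\varepsilon_j\ge1$ least. These monomials generate the group of Laurent monomials of value $0$ in $\pi,\phi_0,\dots,\phi_{r-1}$. So their residues $\xi_j$ generate $E$ over $\mathbb F$. Compute all their conjugates.

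For each prime power $l^a$ exactly dividing $f$, some $\xi_j$ has degree divisible by $l^a$. The polynomial
$$\prod_{i<f/l^a}\bigl(Z-\xi_j^{Q^{il^a}}\bigr)$$
then has a coefficient of degree exactly $l^a$ over $\mathbb F$. We find one by comparing the polynomial with its conjugate under the $Q^{l^{a-1}}$-th power map, computed from the conjugate roots. These coefficients have pairwise coprime degrees, so their sum generates $E$. This takes $\tilde O(f)$ ring operations in $E$, within the bound of Lemma 3. ∎
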